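\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\pt}{pt}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Sm}{\mathcal Sm}
\newcommand{\MSp}{\mathbf{MSp}}
\newcommand{\MSL}{\mathbf{MSL}}
\newcommand{\MGL}{\mathbf{MGL}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\thom}{\mathnormal{th}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\parens}[1]{\textup{(}#1\textup{)}}

\begin{document}

\title{On the universality of the algebraic cobordism spectrum $\MSp$}
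\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Panin and Walter which identifies the morphisms of monoids $\MSp\to A$ in $SH(S)$ with seven kinds of Thom and Borel data on $A$. Two affine bundles show that $HP^{\infty}/HP^{n-1}$ is the Thom space of $n$ copies of the tautological bundle, and the quaternionic projective bundle theorem follows directly. One recursion then produces both the Thom classes and the Borel classes of higher rank. We need neither the stratifications of the higher quaternionic Grassmannians nor presentations of their cohomology rings.
\end{abstract}

\maketitle

\section{Introduction}

In 2010 Panin and Walter \cite{PW2} introduced the algebraic symplectic cobordism spectrum $\MSp$. Voevodsky's $\MGL$ was known to be universal among oriented ring spectra by work of Vezzosi \cite{Ve} and of Panin, Pimenov and R\"ondigs \cite{PPR1}, and they proved the symplectic counterpart. This paper gives a simpler proof of their result \cite[Theorem 1.1]{PW2}, over the same base schemes and for the same spectra.

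In the statement, $\sigma=\Sigma_T^2 1_A\in A^{4,2}(T^{\wedge2})$ is the suspension of the unit, and $\kappa\colon T^{\wedge2}\cong(HP^1,h_\infty)$ is the canonical equivalence \eqref{E:kappa}. The other terms are explained in \S\S\ref{S:prelim}--\ref{S:MSp}.

\begin{thm}[Panin--Walter]\label{T:main}
For every commutative monoid $A$ in $SH(S)$ there are canonical bijections between the sets of

\parens{a} symplectic Thom structures on $A^{*,*}$ with $\thom(\Aff^2,\omega_2)=\sigma$,

\parens{b} Borel structures on $A^{*,*}$ with $\kappa^*b_1(\U_{HP^1})=-\sigma$,

\parens{c} Borel classes theories on $A^{*,*}$ with $\kappa^*b_1(\U_{HP^1})=-\sigma$,

\parens{d} symplectic Thom classes theories on $A^{*,*}$ with $\thom(\Aff^2,\omega_2)=\sigma$,

\parens{$\alpha$} elements $\vartheta\in A^{4,2}(\MSp_2)$ with $\vartheta|_{T^{\wedge2}}=\sigma$,

\parens{$\beta$} elements $\varrho\in A^{4,2}(HP^\infty,h_\infty)$ with $\kappa^*(\varrho|_{HP^1})=-\sigma$,

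\parens{$\delta$} families $\vartheta_r\in A^{4r,2r}(\MSp_{2r})$, $r\geq1$, with $\vartheta_1|_{T^{\wedge2}}=\sigma$ and $\mu_{rs}^*\vartheta_{r+s}=\vartheta_r\times\vartheta_s$ for all $r$ and $s$,

\parens{$\varepsilon$} morphisms of monoids $\varphi\colon\MSp\to A$ in $SH(S)$.
\end{thm}

The original proof is spread over two papers. In \cite{PW1} Panin and Walter stratify the quaternionic Grassmannians, analyze the open stratum by a chain of three affine bundles, and use direct images to prove a projective bundle theorem. They go on to present the cohomology rings of flag varieties and Grassmannians by generators and relations. In \cite{PW2} they establish an equivalence $\MSp_{2r}\cong BSp_{2r}/BSp_{2r-2}$ compatible with the zero section. With the help of Schur polynomials they then compute the cohomology of $BSp_{2r}$, of $\MSp_{2r}$ and of their products, and they locate the higher Thom classes there. The later accounts known to us, such as \cite{An2,BH,Gi}, quote these calculations.

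Our proof rests on a symmetry. Let $W_{n,N}$ be the complement of the zero section in the sum of $n$ copies of the tautological bundle $\U$ on $HP^{N-1}$. Then one scheme is an affine bundle over both $W_{n,N}$ and $W_{N,n}$:
\[
\xymatrix @M=5pt @R=14pt {
& Z_{n,N} \ar[ld] \ar[rd] \\
W_{n,N} && W_{N,n}.
}
\]
Letting $N\to\infty$ gives $HP^\infty/HP^{n-1}\simeq\Th\U^{\oplus n}$ (Theorem \ref{T:stunted}). For $n=1$ this shows that the Borel class $\zeta$ is not a zero divisor in $A^{*,*}(HP^\infty)$. For general $n$ it then shows that $A^{*,*}(HP^{n-1})$ is the quotient by $\zeta^n$. That is the projective bundle theorem.

The second simplification concerns bundles $E$ of higher rank. We expand $\thom(\U)\thom(\U^\perp)$ on $HP(E)$ in powers of $\zeta$ and define $\thom(E)$ to be the constant term. The same recursion defines the total Borel class, and one Vandermonde determinant proves that both are multiplicative (Theorem \ref{T:extension}). So the higher Thom classes are available before anything is known about the cohomology of Grassmannians. The passage to $\MSp$ then needs only generators for that cohomology, and these come from comparing coefficients.

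From \cite{PW1,PW2} we take the definitions, and we quote no results. We do owe several ideas to them: the use of the projective bundle theorem to split bundles, the use of the fact that differences of Borel roots are universally not zero divisors (in the proof of the Cartan formula in \cite{PW1}), and the diagonal tower of finite Thom spaces (applied to $\MSL$ in \cite{PW2}). The final limit argument follows the pattern of \cite{PPR1,PW2}. Theorem \ref{T:stunted} is a motivic form of Atiyah's description of stunted projective spaces \cite{At}, and an equivalence $HP^\infty\simeq\MSp_2$ is already in \cite{PW2}. Our proof of it is a double fibration argument of the kind used for classifying spaces in \cite{MV,To}. Related Gysin sequences occur in \cite{An1} and \cite[Lemma 4.5]{BH}.

We treat only Theorem \ref{T:main}. The results of \cite{PW2} on $\MSL$ and those of \cite{PW1} on theories which are not representable are outside our scope.

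\section{Preliminaries}\label{S:prelim}

The base $S$ is noetherian, has finite Krull dimension, and has an ample family of line bundles. By a scheme we mean a smooth quasi-projective $S$-scheme. An \emph{affine bundle} is a torsor under a vector bundle. Affine bundles are motivic weak equivalences \cite{MV}, and by the Jouanolou--Thomason device \cite[\S4]{We} every scheme is the base of one whose total space is affine.

Fix a commutative monoid $A$ in $SH(S)$. We write $A(X)=\bigoplus A^{p,q}(X)$, using reduced cohomology for quotients and for Thom spaces $\Th E=E/(E-X)$. The product is $\epsilon$-commutative with $\epsilon^2=1$, so classes of bidegree $(4i,2i)$ are central. For a sequential homotopy colimit $M=\hocolim M_n$ of spaces or spectra there is the Milnor exact sequence (see \cite{PPR2})
\begin{equation}\label{E:Milnor}
0\to{\varprojlim}^1A^{p-1,q}(M_n)\to A^{p,q}(M)\to\varprojlim A^{p,q}(M_n)\to0.
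\end{equation}
We call a tower \emph{surjective} if its transition maps are. Its $\varprojlim^1$ then vanishes. Multiplication by a class of bidegree $(4i,2i)$ is compatible with \eqref{E:Milnor}, with the sequences of pairs, and with Mayer--Vietoris sequences. A \emph{Mayer--Vietoris argument} means an induction on the size of a finite open cover, using the five lemma.

We denote all symplectic forms by $\langle\ ,\ \rangle$. Direct sums of symplectic bundles are orthogonal, and $\HH=(\OO^{\oplus2},\omega_2)$ is the trivial symplectic bundle of rank $2$. A symplectic bundle of rank $2r$ is Zariski locally isometric to $\HH^r$. The quaternionic Grassmannian $HGr(r,n)\subset Gr(2r,2n)$ classifies the rank $2r$ subbundles of $\HH^n$ on which the form is nondegenerate, and $\U_{r,n}$ is its tautological bundle. We abbreviate
\[
P_n=HP^{n-1}=HGr(1,n),\qquad \U_n=\U_{1,n},\qquad P_\infty=\colim P_n.
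\]
The base point is $h_\infty=P_1$. Likewise $p\colon HP(E)\to X$ classifies the nondegenerate rank $2$ subbundles of a symplectic bundle $E$ over $X$. It carries a decomposition $p^*E=\U\oplus\U^\perp$.

A \emph{bundle map} $E'\to E$ is a morphism $f$ of the bases together with an isometry $E'\cong f^*E$. A rule assigning cohomology classes to symplectic bundles is \emph{natural} if it commutes with pullback along bundle maps. In these terms the four definitions of \cite{PW2} read as follows.

\begin{defn}
(a) A \emph{symplectic Thom structure} is a natural class $\thom(L)\in A^{4,2}(\Th L)$ for $L$ of rank $2$, such that ${-}\times\thom(\HH)\colon A(X)\to A(X_+\wedge T^{\wedge2})$ is bijective for all $X$.

(b) A \emph{Borel structure} is a natural class $b_1(L)\in A^{4,2}(X)$ for $L$ of rank $2$ over $X$, such that $b_1(\HH)=0$, and such that $1,b_1(\U_2)$ is a basis of $A(HP^1\times X)$ over $A(X)$ for all $X$.

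(c) A \emph{Borel classes theory} consists of natural classes $b_i(E)\in A^{4i,2i}(X)$, $i\geq1$, for $E$ of any rank $2r$. They must vanish for $i>r$, the class $b_1$ must be a Borel structure in rank $2$, and the polynomial $b(E)=1+\sum b_i(E)y^i$ must satisfy $b(E_1\oplus E_2)=b(E_1)b(E_2)$.

(d) A \emph{symplectic Thom classes theory} is a natural class $\thom(E)\in A^{4r,2r}(\Th E)$ for $E$ of any rank $2r$, such that $\thom(0)=1$ and $\thom(E_1\oplus E_2)=\thom(E_1)\thom(E_2)$, and such that multiplication by $\thom(E)$ is a bijection $A(X)\to A(\Th E)$.
\end{defn}

In (d) the factors are pulled back along the projections of $E_1\oplus E_2$ before being multiplied. In (b) and (c) the condition $b_1(\HH)=0$ puts $b_1(\U_2)$ in the subgroup $A(HP^1,h_\infty)\subset A(HP^1)$, so that $\kappa^*$ applies to it. From now on the labels (a)--($\varepsilon$) refer to the sets of Theorem \ref{T:main}, with their normalizations.

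\begin{lem}\label{L:Thom}
Let $E$ be a symplectic bundle over $X$, and let $\theta\in A^{4r,2r}(\Th E)$. Suppose that Zariski locally on $X$ there are trivializations $E\cong\HH^r$ identifying $\theta$ with $\sigma^r$. Then multiplication by $\theta$ is a bijection $A(X)\to A(\Th E)$.
\end{lem}

\begin{proof}
Locally the map is the suspension isomorphism. A Mayer--Vietoris argument finishes the proof.
\end{proof}

\section{The spectrum $\MSp$ and classifying maps}\label{S:MSp}

We recall the construction of \cite[\S6]{PW2}. Put
\[
BSp_{2r}=\colim_nHGr(r,n),\qquad \MSp_{2r}=\colim_n\Th\U_{r,n}.
\]
One may restrict to $n=rp$ and read $\HH^{rp}$ as $(\HH^r)^{\oplus p}$. Then $Sp_{2r}$ acts diagonally, and hence so does its subgroup $\Sigma_r$. Taking direct sums inside $(\HH^r)^{\oplus p}\oplus(\HH^s)^{\oplus p}=(\HH^{r+s})^{\oplus p}$ gives bundle maps
\begin{equation}\label{E:sum}
\U_{r,rp}\boxplus\U_{s,sp}\to\U_{r+s,(r+s)p},
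\end{equation}
and in the colimit these give $\mu_{rs}\colon\MSp_{2r}\wedge\MSp_{2s}\to\MSp_{2r+2s}$. Let $\iota\colon T^{\wedge2}=\Th\U_1\to\MSp_2$ be the inclusion. Then $\MSp$ is the commutative monoid in symmetric $T^{\wedge2}$-spectra with these spaces, with products $\mu_{rs}$, and with bonding maps $\mu_{r1}\circ(1\wedge\iota)$.

We use only formal properties of this construction. There are canonical maps
\[
u_r\colon\Sigma_T^\infty\MSp_{2r}(-2r)\to\MSp,
\]
where $(-2r)$ denotes desuspension by $T^{\wedge2r}$. The unit and the product of $\MSp$ satisfy
\begin{equation}\label{E:monoid}
e^{Sp}=u_1\circ\iota,\qquad \mu^{Sp}\circ(u_r\wedge u_s)=u_{r+s}\circ\mu_{rs},
\end{equation}
and the $u_r$ exhibit $\MSp$ as the homotopy colimit of their sources. (Here, as in \cite{PW2}, the symmetric spectrum is identified in $SH(S)$ with its underlying spectrum. This is valid when the permutations act by maps homotopic to the identity; see \cite[\S3]{RSO} and, for general suspension objects, \cite{HH}. They do so here because $Sp_{2r}(\ZZ)$ is generated by elementary symplectic matrices.)

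For $r\geq1$ put
\[
G_r=HGr(r,r^2),\qquad \V_r=\U_{r,r^2},\qquad D_r=\Sigma_T^\infty\Th\V_r(-2r).
\]
The bonding maps and the products restrict to the maps of Thom spaces induced by bundle maps $\V_r\oplus\HH\to\V_{r+1}$ and $\V_r\boxplus\V_r\to\V_{2r}$. The diagonal is cofinal in $\mathbb N\times\mathbb N$, so we have
\begin{equation}\label{E:diagonal}
\MSp=\hocolim_rD_r,\qquad \MSp\wedge\MSp=\hocolim_rD_r\wedge D_r.
\end{equation}
Since $\V_1$ is the bundle $\HH$ over $\pt$, the map $D_1\to\MSp$ is the unit.

Now let $E$ be symplectic of rank $2r$ over $X$. Choose an affine bundle $f\colon Y\to X$ and an \emph{embedding} $g\colon f^*E\to\HH^n$, that is, a linear map preserving the forms. Such a pair exists, for if $Y$ is affine, then the form on $f^*E$ is a finite sum $\sum\lambda_i\wedge\lambda_i'$ of products of linear forms, and $g=(\lambda_1,\lambda_1',\dots,\lambda_n,\lambda_n')$ will do. An embedding is the same as a bundle map $f^*E\to\U_{r,n}$. Inverting the equivalences induced by $f$, we get \emph{classifying maps} in $H_\bullet(S)$
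\[
X_+\to (BSp_{2r})_+,\qquad \gamma_E\colon\Th E\to\MSp_{2r},
\]
which commute with the zero sections.

\begin{lem}\label{L:classify}
The classifying maps are independent of $f$ and $g$, and they are compatible with bundle maps.
\end{lem}

\begin{proof}
Passing to the fiber product of two affine bundles, we need only compare two embeddings $g$ and $h$ over the same $Y$. We may enlarge $n$. Let $g_{a,b}$ be $g$ followed by $\operatorname{diag}(a,b)$ on every summand $\HH$. It multiplies the form by $ab$. If $g$ and $h$ land in disjoint sets of summands, then
\[
g_{1-\tau,\,(1-\tau)(1+2\tau)}+h_{\tau,\,\tau(3-2\tau)}\qquad(\tau\in\Aff^1)
\]
is a homotopy of embeddings from $g$ to $h$, because $(1-\tau)^2(1+2\tau)+\tau^2(3-2\tau)=1$. In general, compare both $g$ and $h$ with a copy of $g$ placed in new summands. Compatibility follows because a choice of $(f,g)$ can be pulled back along a bundle map.
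\end{proof}

\begin{cor}\label{C:natural}
Every natural class in $A^{p,q}(\Th E)$ for bundles $E$ of rank $2r$ has the form $\gamma_E^*\vartheta$ for some $\vartheta\in A^{p,q}(\MSp_{2r})$. If the tower $(A(\Th\U_{r,n}))_n$ is surjective, then $\vartheta$ is unique. The same holds for natural classes in $A^{p,q}(X)$, with $BSp_{2r}$ and the tower $(A(HGr(r,n)))_n$.
\end{cor}

\begin{proof}
The bundle maps $E\leftarrow f^*E\to\U_{r,n}$ show that a natural class is determined by its values on the $\U_{r,n}$. These values form an element of the inverse limit. Now apply \eqref{E:Milnor}.
\end{proof}

\section{Stunted quaternionic projective spaces}

Let $L$ be symplectic of rank $2$. Every linear map $L\to\HH^n$ has the form
\[
x\mapsto\bigl(\langle x,w_1\rangle,\langle v_1,x\rangle,\dots,\langle x,w_n\rangle,\langle v_n,x\rangle\bigr)
\]
for unique sections $v=(v_i)$ and $w=(w_i)$ of $L^{\oplus n}$. It multiplies the form by $\langle v,w\rangle=\sum\langle v_i,w_i\rangle$, as one checks in a local symplectic basis. So $P_n$ classifies isomorphism classes of triples
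\begin{equation}\label{E:triples}
(L,v,w)\quad\text{with}\quad v,w\in\Gamma(L^{\oplus n}),\quad\langle v,w\rangle=1.
\end{equation}
The inclusion $P_n\subset P_{n+1}$ appends zeros to $v$ and $w$. In particular $\U_\infty$ has tautological sections $v_1,v_2,\dots$, and the section $(v_1,\dots,v_n)$ of $\U_\infty^{\oplus n}$ vanishes nowhere on $P_n$.

\begin{thm}\label{T:stunted}
For $n\geq1$ the section $(v_1,\dots,v_n)$ induces a motivic weak equivalence
\[
P_\infty/P_n\xrightarrow{\ \sim\ }\Th\U_\infty^{\oplus n}.
\]
In particular $v_1\colon(HP^\infty,h_\infty)\to\MSp_2$ is a motivic weak equivalence.
\end{thm}

\begin{proof}
Let $W_{n,N}$ be the complement of the zero section in $\U_N^{\oplus n}$. A section of a vector bundle is an equivalence, so it is enough to show that the restriction $P_n\to W_{n,\infty}$ of our section is one.

Let $Z_{n,N}$ classify the tuples $(L,v,w;v',w')$ with $(L,v,w)\in P_N$ and $(L,v',w')\in P_n$. We have maps
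\[
W_{n,N}\xleftarrow{\ \text{forget }w'\ }Z_{n,N}\xrightarrow{\ \text{forget }w\ }W_{N,n}\xrightarrow{\ \text{forget }v\ }P_n,
\]
compatible with increasing $N$. If $v'$ vanishes nowhere, then $\langle v',-\rangle\colon L^{\oplus n}\to\OO$ is surjective, and the solutions $w'$ of $\langle v',w'\rangle=1$ form a torsor under its kernel. So the first map is an affine bundle. By symmetry so is the second.

The third map has fiber $\Aff^{2N}-0$, and it is trivial for all $N$ over any open set trivializing $\U_n$. The colimit $\Aff^\infty-0$ is contractible, since $(x,\tau)\mapsto((1-\tau)x,\tau)$ deforms each inclusion $\Aff^m-0\subset\Aff^{m+1}-0$ to a constant map. So $W_{\infty,n}\to P_n$ is an equivalence Zariski locally on $P_n$, and hence an equivalence.

Thus $Z_{n,\infty}\to P_n$ is an equivalence, and so is its section $(L,v,w)\mapsto(L,v,w;v,w)$. The composition of this section with the equivalence $Z_{n,\infty}\to W_{n,\infty}$ is the map $P_n\to W_{n,\infty}$ in question.
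\end{proof}

To compare normalizations we write out the equivalence $\kappa$ of \cite[\S7]{PW2} in the coordinates \eqref{E:triples}. In $P_2=HP^1$ let $N^+=\{v_1=0\}$ and $N^-=\{w_1=0\}$. On each of these loci $(v_2,w_2)$ is a symplectic basis of $L$, and the remaining section identifies the locus with $\Aff^2$. The two planes meet at their origins. By definition $\kappa$ is the zigzag
\begin{equation}\label{E:kappa}
T^{\wedge2}=N^-/(N^--0)\longrightarrow P_2/(P_2-N^+)\longleftarrow P_2/h_\infty.
\end{equation}
(The sign chosen in identifying $L$ with its dual does not matter, since $-1\in SL_2(\ZZ)$ is a product of elementary matrices.)

For completeness we recall why both arrows are equivalences. The graphs of linear maps from the second summand of $\HH^2$ to the first form an open set $N^+\times N^-$ of $Gr(2,4)$. Its intersection with $P_2$ is an open neighborhood of $N^+$ in both schemes. By excision the first arrow is therefore equivalent to the inclusion $T^{\wedge2}\to (N^+)_+\wedge T^{\wedge2}$ over the origin. For the second arrow, the solutions $u\in L$ of $\langle v_1,u\rangle=1$ form an affine bundle over $P_2-N^+$. In the basis $(v_1,u)$ the equation $\langle v,w\rangle=1$ determines one coordinate of $w_1$, while the other coordinate and $v_2,w_2$ are free. So the total space is $\Aff^5$, and $P_2-N^+$ is contractible.

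\begin{lem}\label{L:normalization}
The composition $T^{\wedge2}\xrightarrow{\kappa}P_2/h_\infty\subset P_\infty/h_\infty\xrightarrow{v_1}\MSp_2$ equals $\iota$ in $H_\bullet(S)$.
\end{lem}

\begin{proof}
The map $v_1\colon P_2/h_\infty\to\Th\U_2$ factors through $P_2/(P_2-N^+)$. So the composition is induced by the section $x\mapsto(x,x)$ of $\U_2|_{N^-}=N^-\times\Aff^2$. The homotopy $x\mapsto(\tau x,x)$ deforms it to the inclusion of the fiber over the origin. This is the classifying map of $\HH$ for its embedding as the second summand of $\HH^2$. The first summand gives $\iota$, and the two agree by Lemma \ref{L:classify}.
\end{proof}

\section{The cohomology of quaternionic projective bundles}

Let $\vartheta$ be an element of $(\alpha)$. For $L$ of rank $2$ with zero section $z$ put
\begin{equation}\label{E:rank2}
\thom(L)=\gamma_L^*\vartheta,\qquad b_1(L)=-z^*\thom(L).
\end{equation}
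These classes are natural, and $\thom(\HH)=\iota^*\vartheta=\sigma$. The next theorem is the quaternionic projective bundle theorem of \cite[\S8]{PW1}, with a new proof.

\begin{thm}\label{T:PBT}
\parens{1} For every scheme $X$ we have $A(X\times P_n)=A(X)[\zeta]/(\zeta^n)$, where $\zeta=b_1(\U_n)$.

\parens{2} Let $E$ be symplectic of rank $2n\geq2$ over $X$, let $p\colon HP(E)\to X$ be the projection, and let $\zeta=b_1(\U)$. Then $1,\zeta,\dots,\zeta^{n-1}$ is a basis of $A(HP(E))$ over $A(X)$. More generally, for any vector bundle $V$ over $X$, each element of $A(\Th p^*V)$ is uniquely of the form $\sum_{i<n}p^*(a_i)\zeta^i$ with $a_i\in A(\Th V)$.
\end{thm}

\begin{proof}
(1) Let $R=A(X\times P_\infty)$, and write $\zeta$ also for $-z^*\vartheta\in R$. Let $\theta\in A(\Th\U_\infty^{\oplus n})$ be the product of the $n$ pullbacks of $\vartheta$. Multiplication by $\theta$ is bijective over each $X\times P_N$ by Lemma \ref{L:Thom}, and hence over $X\times P_\infty$ by \eqref{E:Milnor}. Together with Theorem \ref{T:stunted} this gives
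\[
R\cong A(X_+\wedge\Th\U_\infty^{\oplus n})\cong A(X\times P_\infty,X\times P_n).
\]
The section $(v_1,\dots,v_n)$ is homotopic to the zero section. So the composition of these isomorphisms with the map to $A(X\times P_\infty)$ is multiplication by $z^*\theta=(-\zeta)^n$. The exact sequence of the pair becomes
\[
\cdots\to R\xrightarrow{(-\zeta)^n}R\to A(X\times P_n)\xrightarrow{\partial}R\xrightarrow{(-\zeta)^n}R\to\cdots.
\]
For $n=1$ the restriction $R\to A(X)$ is split surjective. Hence multiplication by $\zeta$ is injective, and $R=A(X)\oplus R\zeta$. Iterating, we get
\[
R=A(X)\oplus A(X)\zeta\oplus\dots\oplus A(X)\zeta^{n-1}\oplus R\zeta^n.
\]
Multiplication by $\zeta^n$ is injective as well, so the sequence for general $n$ gives $A(X\times P_n)=R/R\zeta^n$. This proves (1).

(2) The first assertion follows from (1) by a Mayer--Vietoris argument. Apply it to the pullbacks of $E$ to $V$ and to $V-X$. The second assertion then follows from the five lemma for the pair $(V,V-X)$.
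\end{proof}

\section{Tautological Thom and Borel elements}

\begin{thm}\label{T:rank2}
The formula $\varrho=-v_1^*\vartheta$ defines a bijection $(\alpha)\to(\beta)$. Pullback along classifying maps defines bijections $(\alpha)\to\textup{(a)}$ and $(\beta)\to\textup{(b)}$. The resulting bijection $\textup{(a)}\to\textup{(b)}$ is given by $b_1(L)=-z^*\thom(L)$.
\end{thm}

\begin{proof}
The first assertion follows from Theorem \ref{T:stunted} and Lemma \ref{L:normalization}. The sections $v_1$ and $z$ are homotopic, so the image of $\varrho$ in $A(P_\infty)$ is $-z^*\vartheta$. Therefore the natural classes defined by $\vartheta$ and $\varrho$ are the two classes \eqref{E:rank2}.

The first of these lies in (a) because $\thom(\HH)=\sigma$. The second lies in (b), because $b_1(\HH)=\varrho|_{h_\infty}=0$, the basis axiom holds by Theorem \ref{T:PBT}(1), and $b_1(\U_2)=\varrho|_{P_2}$ has the required normalization.

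By Corollary \ref{C:natural} any member of (a) comes from a class $\vartheta\in A^{4,2}(\MSp_2)$. Its value on $\HH$ shows that $\vartheta\in(\alpha)$. In the same way any member of (b) comes from a class $\varrho\in A^{4,2}(P_\infty)$, and its values on $\HH$ and $\U_2$ show that $\varrho\in(\beta)$. So both maps are surjective.

For injectivity we may suppose that $(\alpha)$ is not empty. Then the tower $(A(P_n))_n$ is surjective by Theorem \ref{T:PBT}(1), and so is $(A(\Th\U_n))_n$ by Lemma \ref{L:Thom}. The uniqueness in Corollary \ref{C:natural} now applies.
\end{proof}

\section{Thom and Borel classes of higher rank}

We keep $\vartheta\in(\alpha)$ and the classes \eqref{E:rank2}. For $E$ symplectic over $X$ and $L$ of rank $2$ we treat two cases together:
\begin{align*}
F(E)&=A(\Th E), & c(L)&=\thom(L);\\
F(E)&=A(X)[y], & c(L)&=1+b_1(L)y.
\end{align*}
In both cases $F(E)$ is an $A(X)$-module, contravariant for bundle maps. There are associative products $F(E_1)\times F(E_2)\to F(E_1\oplus E_2)$, and the $c(L)$ commute with each other. By Theorem \ref{T:PBT}(2), if $E$ has rank $2r$ and $V$ is any symplectic bundle over $X$, then on $HP(E)$ we have
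\begin{equation}\label{E:expand}
F(p^*V)=F(V)\oplus F(V)\zeta\oplus\dots\oplus F(V)\zeta^{r-1}\cong F(V)^{\oplus r}.
\end{equation}
Passing to $HP(E)$, then to $HP(\U^\perp)$, and so on, we reach the flag bundle $q\colon Fl(E)\to X$. It classifies the decompositions of $E$ into an ordered sum of rank $2$ subbundles. By \eqref{E:expand} the maps $q^*\colon F(V)\to F(q^*V)$ are injective.

\begin{thm}\label{T:extension}
In both cases $c$ extends uniquely to a natural class $c(E)\in F(E)$ for bundles of all ranks such that $c(0)=1$ and $c(E_1\oplus E_2)=c(E_1)c(E_2)$.
\end{thm}

\begin{proof}
Uniqueness follows from the injectivity of $q^*$. For existence let $E$ have rank $2r\geq4$, and suppose $c$ defined and natural in lower ranks. By \eqref{E:expand} there are unique $a_i\in F(E)$ with
\begin{equation}\label{E:recursion}
c(\U)\,c(\U^\perp)=a_0+a_1\zeta+\dots+a_{r-1}\zeta^{r-1}\quad\text{in }F(p^*E).
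\end{equation}
Put $c(E)=a_0$. This is natural because the expansion is unique.

Multiplicativity can be checked after pullback to $Fl(E_1)\times_XFl(E_2)$. So it suffices to prove that for a sum $E=L_1\oplus\dots\oplus L_r$ of rank $2$ bundles the difference
\[
d=c(E)-c(L_1)\cdots c(L_r)
\]
vanishes. We use induction on $r$, the case $r=1$ being trivial. Put $x_j=b_1(L_j)$. The summand $L_j$ defines a section of $HP(E)\to X$, along which $\U$, $\U^\perp$ and $\zeta$ pull back to $L_j$, $\bigoplus_{i\neq j}L_i$ and $x_j$. By induction the left side of \eqref{E:recursion} pulls back to $c(L_1)\cdots c(L_r)$ for every $j$. Thus
\[
d+a_1x_j+\dots+a_{r-1}x_j^{r-1}=0\qquad(j=1,\dots,r).
\]
The matrix of this linear system is a Vandermonde matrix with central entries. Multiplying by its adjugate gives $\Delta d=0$, where $\Delta=\prod_{i<j}(x_j-x_i)$.

Suppose first that $X=(P_n)^r$ and that the $L_j$ are the tautological bundles of the factors. Theorem \ref{T:PBT}(1) gives
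\[
A(X)=A(\pt)[x_1,\dots,x_r]/(x_1^n,\dots,x_r^n).
\]
The module $F(E)$ is free over this ring. In the first case $\thom(L_1)\cdots\thom(L_r)$ is a basis by Lemma \ref{L:Thom}, and in the second case the powers of $y$ are. These bases and the elements $d$ are compatible as $n$ varies. So each coordinate of $d$ defines a power series in $A(\pt)[[x_1,\dots,x_r]]$ which is annihilated by $\Delta$. But $x_j-x_i$ is not a zero divisor in that ring, since a linear substitution makes it one of the variables. Hence $d=0$ for every $n$.

In general there is an affine bundle $Y\to X$ over which all the $L_j$ embed in some $\HH^n$. Over $Y$ they are then pulled back from $(P_n)^r$. So $d$ vanishes over $Y$, and therefore over $X$.
\end{proof}

\begin{thm}\label{T:higher}
Restriction to bundles of rank $2$ defines bijections $\textup{(d)}\to\textup{(a)}$ and $\textup{(c)}\to\textup{(b)}$.
\end{thm}

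\begin{proof}
By Theorem \ref{T:rank2} each member of (a) or (b) has the form \eqref{E:rank2}. Any preimage is an extension as in Theorem \ref{T:extension}, so there is at most one. It remains to check that the extension satisfies the other axioms. Write $q^*E=L_1\oplus\dots\oplus L_r$ on $Fl(E)$, and recall that $q^*$ is injective and preserves bidegrees.

In the first case $q^*c(E)=\prod\thom(L_j)$, so $c(E)$ has bidegree $(4r,2r)$. We have $c(\HH^r)=\sigma^r$, so multiplication by $c(E)$ is bijective by Lemma \ref{L:Thom}.

In the second case write $c(E)=\sum b_i(E)y^i$. Then $q^*b_i(E)$ is the $i^{\text{th}}$ elementary symmetric polynomial in the $b_1(L_j)$. So $b_0(E)=1$, the class $b_i(E)$ has bidegree $(4i,2i)$, and it vanishes for $i>r$.
\end{proof}

\section{The universal property of $\MSp$}

In the next two statements we suppose that (d) is not empty. By Theorems \ref{T:rank2} and \ref{T:higher} we may then fix an element of $(\alpha)$ together with its Thom and Borel classes of all ranks.

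\begin{prop}\label{P:generators}
For every scheme $X$ the ring $A(X\times HGr(r,n))$ is generated by $A(X)$ and the Borel classes of $\U_{r,n}$.
\end{prop}

\begin{proof}
Let $G=X\times HGr(r,n)$, and let $B\subset A(G)$ be the subring so generated. Let $q\colon Fl\to G$ be the flag bundle of $\U_{r,n}$, with summands $L_j$ and classes $x_j=b_1(L_j)$. By Theorem \ref{T:PBT}(2) the monomials
\[
x^m=x_1^{m_1}\cdots x_r^{m_r},\qquad 0\leq m_j\leq r-j,
\]
form a basis of $A(Fl)$ over $A(G)$.

The same monomials span $\ZZ[x_1,\dots,x_r]$ over the symmetric polynomials. Indeed, by Artin's classical argument, $x_j$ is a root of $\prod_{i\geq j}(y-x_i)$, which is monic of degree $r-j+1$, and whose coefficients lie in the ring generated by the symmetric polynomials and $x_1,\dots,x_{j-1}$.

Now $Fl$ is also an iterated quaternionic projective bundle over $X$: choose $L_1\subset\HH^n$, then $L_2\subset L_1^\perp$, and so on. So $A(Fl)$ is generated by $A(X)$ and the $x_j$. The elementary symmetric polynomials in the $x_j$ are the $q^*b_i(\U_{r,n})$. It follows that the $x^m$ span $A(Fl)$ over $B$. Given $a\in A(G)$, write $q^*a=\sum q^*(a_m)x^m$ with $a_m\in B$. Comparing the coefficients of $1$ gives $a=a_0\in B$.
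\end{proof}

\begin{cor}\label{C:towers}
The towers $(A(\Th\U_{r,n}))_n$, $(A(D_r))_r$ and $(A(D_r\wedge D_r))_r$ are surjective.
\end{cor}

\begin{proof}
The suspension and Thom isomorphisms identify the transition maps with the pullbacks along
\[
HGr(r,n)\to HGr(r,n+1),\qquad G_r\to G_{r+1},\qquad G_r\times G_r\to G_{r+1}\times G_{r+1}.
\]
The tautological bundles of each target pull back to those of the source, up to a summand $\HH$. Such a summand does not change the Borel classes. By Proposition \ref{P:generators}, applied twice in the last case, each image therefore contains a set of generators of the $A(\pt)$-algebra.
\end{proof}

\begin{thm}\label{T:universal}
For any commutative monoid $A$ in $SH(S)$, the formulas $\vartheta_r=\varphi\circ u_r$ and $\thom(E)=\gamma_E^*\vartheta_r$, with $\thom(0)=1$, define bijections $(\varepsilon)\to(\delta)\to\textup{(d)}$.
\end{thm}

\begin{proof}
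The first map takes values in $(\delta)$ by \eqref{E:monoid}. For the second, Lemma \ref{L:classify} lets us compute $\gamma_{E_1\oplus E_2}$ from the sum \eqref{E:sum} of embeddings of $E_1$ and $E_2$. So it is the composition
\[
\Th(E_1\oplus E_2)\to\Th E_1\wedge\Th E_2\xrightarrow{\gamma_{E_1}\wedge\gamma_{E_2}}\MSp_{2r}\wedge\MSp_{2s}\xrightarrow{\mu_{rs}}\MSp_{2r+2s}.
\]
Hence the natural classes $\gamma_E^*\vartheta_r$ are multiplicative. Their value on $\HH^r$ is $\sigma^r$, so by Lemma \ref{L:Thom} they form a member of (d).

If (d) is empty, then all three sets are. So we may use Corollary \ref{C:towers}. Together with Corollary \ref{C:natural} it shows that $(\delta)\to\textup{(d)}$ is injective. It is therefore enough to show that the composition $(\varepsilon)\to\textup{(d)}$, which we write $\varphi\mapsto\thom^\varphi$, is bijective.

By \eqref{E:Milnor}, \eqref{E:diagonal} and Corollary \ref{C:towers} we have
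\begin{equation}\label{E:limits}
\begin{aligned}
A^{0,0}(\MSp)&=\varprojlim A^{4r,2r}(\Th\V_r),\\
A^{0,0}(\MSp\wedge\MSp)&=\varprojlim A^{8r,4r}(\Th\V_r\wedge\Th\V_r).
\end{aligned}
\end{equation}
The components of $\varphi$ in the first limit are the $\thom^\varphi(\V_r)$. This proves injectivity.

Now let $\thom$ be a member of (d). The classes $\thom(\V_r)$ are compatible, since $\thom(\V_r\oplus\HH)=\thom(\V_r)\times\sigma$. So they are the components of a morphism $\varphi\colon\MSp\to A$. It preserves units because $\thom(\V_1)=\sigma$. The restrictions of $\varphi\circ\mu^{Sp}$ and $\mu_A\circ(\varphi\wedge\varphi)$ to $D_r\wedge D_r$ are respectively
\[
\thom(\V_r\boxplus\V_r)\qquad\text{and}\qquad\thom(\V_r)\times\thom(\V_r),
\]
the first by \eqref{E:monoid} and the bundle map $\V_r\boxplus\V_r\to\V_{2r}$. These are equal by multiplicativity. So $\varphi$ is a morphism of monoids by \eqref{E:limits}.

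Finally, $\thom^\varphi$ and $\thom$ are members of (d) which agree on all the $\V_p$. For $p\geq r$ the iterated bonding map comes from a bundle map $\U_{r,rp}\oplus\HH^{p-r}\to\V_p$. Hence
\[
\thom^\varphi(\U_{r,rp})\times\sigma^{p-r}=\thom(\U_{r,rp})\times\sigma^{p-r}.
\]
Suspension is bijective, so the two theories agree on the $\U_{r,rp}$. Being natural, they agree on all bundles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Theorems \ref{T:rank2}, \ref{T:higher} and \ref{T:universal} give the commutative diagram of bijections
\[
\xymatrix @M=5pt @C=40pt {
(\varepsilon) \ar[r]^-{\varphi\circ u_r}
& (\delta) \ar[r]^-{\vartheta_1} \ar[d]
& (\alpha) \ar[r]^-{-v_1^*} \ar[d]
& (\beta) \ar[d]
\\
& \textup{(d)} \ar[r]^-{\text{rank }2}
& \textup{(a)} \ar[r]^-{-z^*}
& \textup{(b)}
& \textup{(c)} \ar[l]_-{\text{rank }2}
}
\]
in which the vertical arrows are pullback along classifying maps. The arrow $(\delta)\to(\alpha)$ is bijective because the other three sides of its square are.
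\end{proof}

Every arrow of this diagram other than $-v_1^*$ is given by the same rule as in \cite{PW2}, and those arrows already connect the eight sets. So our bijections coincide with those of Panin and Walter.

\begin{thebibliography}{99}

\bibitem{An1} A.~Ananyevskiy, \emph{The special linear version of the projective bundle theorem}, Compos. Math. \textbf{151} (2015); arXiv:1205.6067.

\bibitem{An2} A.~Ananyevskiy, \emph{Stable operations and cooperations in derived Witt theory with rational coefficients}, arXiv:1504.04848.

\bibitem{At} M.~F.~Atiyah, \emph{Thom complexes}, Proc. London Math. Soc. (3) \textbf{11} (1961), 291--310.

\bibitem{BH} T.~Bachmann and M.~J.~Hopkins, \emph{$\eta$-periodic motivic stable homotopy theory over fields}, arXiv:2005.06778.

\bibitem{Gi} P.~Gigli, \emph{Generators of the algebraic symplectic bordism ring}, arXiv:2502.01404.

\bibitem{HH} S.~H\"ahne and J.~Hornbostel, \emph{Semistable symmetric spectra in $\Aff^1$-homotopy theory}, arXiv:1312.4340.

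\bibitem{MV} F.~Morel and V.~Voevodsky, \emph{$\Aff^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem{PPR1} I.~Panin, K.~Pimenov and O.~R\"ondigs, \emph{A universality theorem for Voevodsky's algebraic cobordism spectrum}, Homology Homotopy Appl. \textbf{10} (2008), no.~2, 211--226.

\bibitem{PPR2} I.~Panin, K.~Pimenov and O.~R\"ondigs, \emph{On Voevodsky's algebraic $K$-theory spectrum}, Algebraic Topology, Abel Symp. \textbf{4}, Springer, 2009, 279--330.

\bibitem{PW1} I.~Panin and C.~Walter, \emph{Quaternionic Grassmannians and Borel classes in algebraic geometry}, arXiv:1011.0649.

\bibitem{PW2} I.~Panin and C.~Walter, \emph{On the algebraic cobordism spectra $\MSL$ and $\MSp$}, Algebra i Analiz \textbf{34} (2022), no.~1, 144--187; arXiv:1011.0651.

\bibitem{RSO} O.~R\"ondigs, M.~Spitzweck and P.~A.~{\O}stv{\ae}r, \emph{Motivic strict ring models for $K$-theory}, Proc. Amer. Math. Soc. \textbf{138} (2010); arXiv:0907.4121.

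\bibitem{To} B.~Totaro, \emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math. \textbf{67}, Amer. Math. Soc., 1999, 249--281.

\bibitem{Ve} G.~Vezzosi, \emph{Brown--Peterson spectra in stable $\Aff^1$-homotopy theory}, Rend. Sem. Mat. Univ. Padova \textbf{106} (2001), 47--64.

\bibitem{We} C.~Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. \textbf{83}, Amer. Math. Soc., 1989, 461--488.

\end{thebibliography}

\end{document}
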